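\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{clm}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dist}{dist}
\newcommand{\CC}[1]{\overrightarrow{C}_{\!#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{The sparse generalized Tur\'an problem for directed cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ex(n,\CC{k},\CC{\ell})$ be the largest number of directed $k$-cycles in an $n$-vertex oriented graph with no directed $\ell$-cycle. When $k$ is a proper divisor of $\ell$, this number has order $n^{k-1}$, and its leading constant was known only for $k=3$. We determine the constant for all but finitely many such pairs $(k,\ell)$. It is attained by adding a bounded number of vertices to a blow-up of either a transitive tournament or a directed cycle. The tournament is optimal for large $\ell\ge k!$, while the cycle can be optimal for $\ell$ as large as $k!/e^{\OO(k)}$.
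\end{abstract}

\section{Introduction}

The Tur\'an problem asks for the largest number of edges in an $n$-vertex graph avoiding a given subgraph $F$. In its generalized form \cite{AlonShikhelman}, one counts copies of a graph $H$ instead of edges, and the maximum is denoted by $\ex(n,H,F)$. The case of two cycles has been studied extensively. It includes the pentagon problem of Erd\H os, solved in \cite{Grzesik,HHKNR}, results on the order of magnitude \cite{GGMV,GS}, and recent exact results for even cycles \cite{HanChen,LiuWu}.

Grzesik, Jaworska, Kielak, Kuc and \'Slusarczyk \cite{GJKKS} studied the corresponding function $\ex(n,\CC{k},\CC{\ell})$ for directed cycles in oriented graphs. For distinct $k,\ell\ge3$ they showed that it has order $n^k$ in the \emph{dense setting} $k\nmid\ell$, and order $n^{k-1}$ in the \emph{sparse setting} $k\mid\ell$. In the dense setting they found the leading constant for all $\ell>33k^2$. In the sparse setting they found it for the pair $(3,6)$, and conjectured that $\ex(n,\CC3,\CC{3t})=\frac{t-1}{4}n^2+o(n^2)$. Li and Wang \cite{LiWang} recently proved this conjecture. To our knowledge, the constant was not known for any sparse pair with $k\ge4$.

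In this paper we solve the sparse setting for all but finitely many pairs: there is an absolute constant $\ell_0$ such that our result applies to every $\ell\ge\ell_0$ and every proper divisor $k\ge3$ of $\ell$.

The answer for triangles suggests a blow-up of $\CC{k}$ in which one blob has $\ell/k-1$ vertices. For $k\ge4$ and large $\ell$ this is not optimal. In Section~\ref{sec:constructions} we describe two constructions and state the main result, Theorem~\ref{thm:main}, which says that the better of them is asymptotically extremal. Both have a bounded number of special vertices, called hubs. In the first, the other vertices form a blow-up of a transitive tournament, and all cycles are shorter than $\ell$. In the second, they form a blow-up of a directed cycle whose length does \emph{not} divide $k$, and $\CC{\ell}$ is excluded by a congruence.

In Section~\ref{sec:reduction} we reduce the problem, for every sparse pair, to one about weighted digraphs. This already gives a short proof of the theorem of Li and Wang. The upper bound in Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper}.

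The constant in Theorem~\ref{thm:main} is the maximum of finitely many explicit polynomials over polytopes. In Section~\ref{sec:values} we evaluate it in several ranges. For fixed $k$ it equals $\gamma_k\ell+\OO(1)$, where $\gamma_3=\frac1{12}$, $\gamma_4=\frac1{80}$, and $\gamma_k\sim\frac{2}{ek\cdot k!}$ as $k\to\infty$. For $k=4$ we give a closed formula. At the other extreme, $\ex(n,\CC{k},\CC{2k})\sim(n/3)^{k-1}$ for every large $k\equiv1\pmod 3$. The change from one construction to the other can occur when $\ell$ is superexponential in $k$, in contrast with the quadratic bound in the dense setting.

Finally, in Section~\ref{sec:directed} we extend the main result to directed graphs with digons.

\subsection{Preliminaries}

All walks, paths and cycles are directed, and their \emph{length} is the number of arcs. Digraphs have no loops. A \emph{digon} is a cycle of length $2$, and an \emph{oriented graph} is a digraph without digons. A \emph{blow-up} replaces vertices by independent sets, called \emph{blobs}, and each arc by all arcs from one blob to the other. We write $[m]=\{1,\ldots,m\}$.

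Throughout, $k\ge3$, $t\ge2$, $\ell=kt$ and $r=k-1$. We let $d$ be \emph{the least positive integer that divides neither $\ell$ nor $\ell-k$}. One of $\ell$ and $\ell-k$ is even, so $d\ge3$. The least common multiple of $1,\ldots,d-1$ divides $\ell(\ell-k)$ and is at least $2^{d-2}$ (see \cite{Farhi}). Hence
\begin{equation}\label{eq:d}
\ell\ge 2^{d/2-1},\qquad\text{and in particular } d=\OO(\log\ell).
\end{equation}

A \emph{weighting} of a digraph $H$ on a vertex set $V$ consists of numbers $x_u\ge0$, $u\in V$, with sum $1$. For $U\subseteq V$, let $x(U)$ be the sum and $e_j(U)$ the $j$-th elementary symmetric polynomial of the weights in $U$. The \emph{weight} of a walk is the product of the weights of its vertices, with multiplicity. Let $w_j(U)$ be the total weight of the walks with $j$ vertices in $H[U]$, with $w_0(U)=1$ and $w_j=w_j(V)$. Clearly $w_{i+j}(U)\le w_i(U)w_j(U)$. If $H[U]$ has no cycle of length at most $j$, then a walk with $j$ vertices is a path determined by its vertex set, so
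\begin{equation}\label{eq:acyclic}
w_j(U)\le e_j(U)\le x(U)^j/j!.
\end{equation}

For $j,p\ge1$, write $j=j_1+\dots+j_p$ with non-negative integers that are as equal as possible, and put $\mu_p(j)=\prod_a (j_a/j)^{j_a}$, where $0^0=1$. By the convexity of $s\ln s$, this is non-increasing in $p$, and
\begin{equation}\label{eq:mu}
p^{-j}\le\mu_p(j)\le(1/p+1/j)^j\le e^pp^{-j}.
\end{equation}
A set $U$ is \emph{graded modulo $p$} if some map $U\to\Z_p$ increases by one along every arc of $H[U]$.

\begin{obs}\label{obs:graded}
If $U$ is graded modulo $p$, then $w_j(U)\le j\mu_p(j)x(U)^j$ for all $j\ge1$.
\end{obs}

\begin{proof}
Let $y_a$ be the weight of the class $a$, and let $z_a$ be the weight of the union of the classes $a,\ldots,a+j-1$. By the weighted AM--GM inequality, the walks starting in class $a$ have weight at most $y_a\cdots y_{a+j-1}\le\mu_p(j)z_a^j$. It remains to note that $z_a\le x(U)$ and $\sum_a z_a\le jx(U)$.
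\end{proof}

We use two more standard facts. Among any $p$ integers, some non-empty subfamily has sum divisible by $p$. By Brauer's bound for the coin problem \cite{Brauer}, if positive integers not exceeding $N$ have greatest common divisor $p$, then every multiple of $p$ that is at least $N^2$ is a non-negative integer combination of them.

\section{Extremal constructions}\label{sec:constructions}

In this section we define the constants $\tau(k,\ell)$ and $\sigma(k,\ell)$ in the following theorem, which is our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $\ell_0$ such that for every $\ell\ge\ell_0$ and every divisor $k$ of $\ell$ with $3\le k<\ell$,
\[
\ex(n,\CC{k},\CC{\ell})=\max\{\tau(k,\ell),\sigma(k,\ell)\}\,n^{k-1}+o(n^{k-1}).
\]
\end{theorem}

\begin{defn}
A \emph{template} is a digraph $T$ on a vertex set $V\cup S$, together with a weighting $x$ of $H=T[V]$. The set $S$ is independent and disjoint from $V$, and its elements are called \emph{hubs}. For each hub $v$, the out-neighborhood $A_v$ and the in-neighborhood $B_v$ are disjoint. A closed walk is \emph{proper} if it visits each hub at most once. The template is \emph{$\ell$-free} if it has no proper closed walk of length $\ell$.
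\end{defn}

A \emph{circuit} is a closed walk $vu_1\ldots u_rv$ with $v\in S$ and $u_1,\ldots,u_r\in V$. Its weight is that of the walk $u_1\ldots u_r$. Let $W_v$ be the total weight of the circuits through $v$. The \emph{value} of the template is $W=\sum_vW_v$.

If we replace each $u\in V$ by a blob of size $x_un+\OO(1)$ and keep the hubs as single vertices, we obtain a digraph with at least $Wn^r-\OO(n^{r-1})$ copies of $\CC{k}$. Its cycles project to proper closed walks, so it contains no $\CC{\ell}$ if the template is $\ell$-free.

\subsection{The transitive construction}

A template is \emph{transitive} if $V=[m]$ for some $m$, the arcs of $H$ are all $ij$ with $i<j$, each set $I_v=A_v\cup B_v$ is an interval with $A_v$ as an initial segment, and
\begin{equation}\label{eq:budget}
\sum_{v\in S}(|I_v|+1)\le\ell-1.
\end{equation}
The part of a walk between consecutive hubs $v$ and $v'$ has length at most $\max I_{v'}-\min I_v+2$. Summing these bounds shows that all proper closed walks are shorter than $\ell$. We define $\tau=\tau(k,\ell)$ as the largest value of a transitive template:
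\[
\tau(k,\ell)=\max\sum_{v\in S}\bigl(e_r(I_v)-e_r(A_v)-e_r(B_v)\bigr).
\]
Here we may assume that $m,|S|<\ell$.

Let $f(m)$ be the largest possible contribution of one hub with $|I_v|=m$. By Maclaurin's inequality, the weights may be taken constant on $A_v$ and on $B_v$, so
\[
f(m)=\max_{\substack{a+b=m,\ a,b\ge1\\ 0\le y\le1}}\ \sum_{i=1}^{r-1}\binom ai\binom b{r-i}\Bigl(\frac ya\Bigr)^i\Bigl(\frac{1-y}b\Bigr)^{r-i}.
\]
Put $\gamma=\gamma_k=\max_m f(m)/(m+1)$.

\begin{obs}\label{obs:tau}
We have $\gamma\ge\frac1{8k^2r!}$, $\ \gamma(\ell-8k^2)\le\tau\le\gamma(\ell-1)$, and $\tau\ge(t-1)r^{-r}$.
\end{obs}

\begin{proof}
For $m=2r^2$, equal weights and $|A_v|=|B_v|$ give $r!f(m)\ge1-\binom r2/m-2^{1-r}\ge\frac14$. This proves the first bound. Since $f\le1/r!$, any $m$ attaining $\gamma$ has $m+1\le8k^2$. Taking $\lfloor(\ell-1)/(m+1)\rfloor$ identical hubs gives $\tau\ge\gamma(\ell-8k^2)$, and the same construction with $m=r$ gives the last bound. The upper bound follows from \eqref{eq:budget}.
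\end{proof}

\subsection{The cyclic construction}

Let $3\le p\le k$, and let $H$ be a blow-up of $\CC{p}$ whose blobs have weights $y_a$, $a\in\Z_p$. For a hub $v$, let $A_v$ and $B_v$ occupy fractions $\alpha_{v,a}$ and $\beta_{v,a}$ of the weight of blob $a$. Any non-negative numbers with $\alpha_{v,a}+\beta_{v,a}\le1$ can be realized, with a zero fraction meaning an empty intersection. The template is \emph{cyclic} if
\begin{equation}\label{eq:residue}
\sum_{v\in S'}(b_v-a_v+2)\not\equiv\ell\pmod p
\end{equation}
for every $S'\subseteq S$, including the empty set, and all $a_v,b_v\in\Z_p$ with $\alpha_{v,a_v}>0$ and $\beta_{v,b_v}>0$. The length of every proper closed walk is congruent to such a sum, so the template is $\ell$-free. We define $\sigma=\sigma(k,\ell)$ as the largest value of a cyclic template, or $0$ if there is none:
\[
\sigma(k,\ell)=\max\sum_{v\in S}\sum_{a\in\Z_p}\alpha_{v,a}\,\beta_{v,a+r-1}\,y_ay_{a+1}\cdots y_{a+r-1}.
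\]

A hub with $W_v>0$ can contribute $k$ to the sum in \eqref{eq:residue}. Hence the number of such hubs is less than the remainder of $t$ modulo $p$, and we may assume that $|S|<p$. If the value is positive, then $p$ divides neither $\ell$ nor $\ell-k$, so $p\ge d$. By Observation~\ref{obs:graded}, the value is at most $k^2\mu_p(r)$. Thus
\begin{equation}\label{eq:sigma}
\sigma\le k^2\mu_d(r).
\end{equation}

\section{Reduction to templates}\label{sec:reduction}

Let $c(k,\ell)$ be the supremum of the values of $\ell$-free templates. In this section we show that it is the leading constant for every sparse pair.

\begin{theorem}\label{thm:reduction}
For all $k\ge3$ and $\ell=kt$ with $t\ge2$, we have $\ex(n,\CC{k},\CC{\ell})=c(k,\ell)n^{r}+o(n^{r})$.
\end{theorem}

We first find the hubs. For $k=3$, the next lemma was proved by Li and Wang \cite{LiWang}, who also went on to classify the other vertices by their neighbors in $S$. The lengthening of cycles in its proof is in the spirit of \cite[Section~2]{GJKKS}.

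\begin{lemma}\label{lem:hubs}
For every $\varepsilon>0$ there is $s=s(k,\ell,\varepsilon)$ such that every $n$-vertex digraph $G$ without $\CC{\ell}$ has a set $S$ of at most $s$ vertices that meets all but at most $\varepsilon n^r$ copies of $\CC{k}$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Let $\mathcal F$ be any family of $k$-cycles in $G$. Choose a partition $V_1,\ldots,V_k$ of $V(G)$ such that at least $k^{-k}|\mathcal F|$ of them have the form $u_1\ldots u_k$ with $u_i\in V_i$, and keep only these. While some $r$-set lies in at least one but at most $\ell$ of the remaining cycles, record the set together with one of these cycles, and delete all the cycles containing it.

Suppose that some cycles survive. Then any vertex of a surviving cycle can be exchanged for a vertex outside any prescribed set of $\ell$ vertices, giving another surviving cycle. Let $C$ be a cycle of length less than $\ell$ that contains the arc $u_1u_2$ of a surviving cycle $u_1u_2\ldots u_k$. After exchanges, we may assume that $u_3,\ldots,u_k\notin C$. We can also exchange $u_1$ for some $u_1'\notin C$ and, separately, $u_2$ for some $u_2'\notin C$. Replacing $u_1u_2$ by $u_1u_2'u_3\ldots u_ku_1'u_2$ lengthens $C$ by $k$, and the arc $u_1u_2'$ again lies on a surviving cycle. Starting from a surviving cycle and repeating this, we obtain $\CC{\ell}$, a contradiction.

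Thus at least $|\mathcal F|/(k^k\ell)$ distinct sets are recorded. In particular, $G$ has at most $k^k\ell n^r$ copies of $\CC{k}$. Put $\varepsilon'=\varepsilon/(k^{k+1}\ell)$ and $\delta=(\varepsilon')^{2t}/(2t^2)$. Let $S$ consist of the vertices lying in more than $\delta n^r$ copies of $\CC{k}$. Then $|S|\le k^{k+1}\ell/\delta$.

Now let $\mathcal F$ consist of the $k$-cycles avoiding $S$, and suppose that $|\mathcal F|>\varepsilon n^r$. By symmetry, a family $\mathcal P$ of at least $\varepsilon'n^r$ recorded sets avoids $V_k$. View its members as pairs $(u,Q)\in V_1\times(V_2\times\dots\times V_r)$, and let $z(u,Q)\in V_k$ be the remaining vertex of the recorded cycle. The function $z$ takes each value at most $\delta n^r$ times.

Choose $u^j\in V(G)$ and $Q^j\in V(G)^{r-1}$ for $j\in\Z_t$, independently and uniformly. As a bipartite graph between $V(G)$ and $V(G)^{r-1}$, the family $\mathcal P$ has density at least $\varepsilon'$, so its normalized adjacency matrix has a singular value at least $\varepsilon'$. Hence all the pairs $(u^j,Q^j)$ and $(u^j,Q^{j+1})$ lie in $\mathcal P$ with probability at least $(\varepsilon')^{2t}$. The probability that two of the vertices $z^j=z(u^j,Q^j)$ are defined and equal is at most $t^2\delta$, and the probability that a vertex is chosen twice is $\OO(1/n)$. So for some outcome
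$u^1Q^2z^2u^2Q^3z^3\ldots u^tQ^1z^1$
is a copy of $\CC{\ell}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Take an $\ell$-free template of positive value, delete the vertices lying on no circuit, and rescale the weights. Now $H$ has no closed walk of length $\ell$ or $\ell-k$, since a circuit could be attached to the latter. One of these lengths is even, so $H$ has no digon. The blow-up described in Section~\ref{sec:constructions} is therefore an oriented graph, which gives the lower bound.

For the upper bound, let $G$ be a large digraph without $\CC{\ell}$, and take $S$ from Lemma~\ref{lem:hubs}. Split $V(G)\setminus S$ into at most $4^s$ classes according to the in- and out-neighbors in $S$. Apply the directed regularity lemma \cite{AlonShapira} with this initial partition. Apart from a small exceptional set, it gives a bounded number of clusters of equal size, each contained in one class. Let $H$ be the reduced digraph: its vertices are the clusters, and its arcs are the ordered pairs that are regular and have density above a small threshold. With suitable parameters, all but $\varepsilon n^2/(rs)$ arcs of $G-S$ correspond to arcs of $H$.

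Give the clusters equal weights and join $S$ to them as in $G$, obtaining a template. By the usual embedding lemma for regular pairs, any proper closed walk of bounded length lifts to a cycle of the same length in $G$. Thus the template is $\ell$-free. At most $\varepsilon n^r$ copies of $\CC{k}$ avoid $S$, at most $(W+\varepsilon)n^r$ meet it once, and $\OO(n^{r-1})$ meet it more than once. As $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

This proves the lower bound in Theorem~\ref{thm:main}. Moreover, a blow-up of $\CC{d}$ with one hub $v$, whose only non-zero fractions are $\alpha_{v,0}=\beta_{v,r-1}=\frac12$, is $\ell$-free, even if $d>k$. Optimizing its weights gives
\begin{equation}\label{eq:lower}
c(k,\ell)\ge\mu_d(r)/4.
\end{equation}

Next we apply the weight-shifting argument of Motzkin and Straus \cite{MS} and Frankl and R\"odl \cite{FR}, a version of which was used for $5$-cycles in \cite{GJKKS}. We regard $W$ as a homogeneous polynomial of degree $r$ in the weights, and write $\partial_u=\partial/\partial x_u$. A template is \emph{tight} if $W$, all the $W_v$ and all the weights are positive, and
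\begin{enumerate}[label=(T\arabic*)]
\item $\partial_uW=rW$ for every $u\in V$;
\item every two vertices of $V$ lie on a common circuit.
\end{enumerate}

\begin{obs}\label{obs:tight}
Every template of positive value can be made tight, without decreasing its value, by changing weights and deleting vertices.
\end{obs}

\begin{proof}
Choose a weighting that maximizes $W$ and has minimal support. Delete the vertices of weight zero and the hubs with $W_v=0$. The Lagrange conditions and Euler's identity give (T1). If no circuit contains both $u$ and $u'$, then $W$ is convex as weight is moved between them. One of the two weights can then be made zero, contrary to minimality.
\end{proof}

For $u\in V$, let $S_u$ be the set of hubs that share a circuit with $u$. For $v\in S$, let $U_v=\{u:v\in S_u\}$.

\begin{lemma}\label{lem:basic}
Every tight $\ell$-free template has the following properties.
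\begin{enumerate}[label=\alph*\textnormal{)}]
\item $1\le|S_u|\le t-1$ for all $u\in V$, and so $\sum_vx(U_v)=\sum_ux_u|S_u|\le t-1$.
\item $H$ has no closed walk of length $\ell$ or $\ell-k$, and so no cycle shorter than $d$.
\item If $u$ lies on a cycle of $H$, then $|S_u|<2k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (T1), $S_u\ne\emptyset$, which gives \textit{b}). Any $t$ circuits through $u$ with distinct hubs form a proper closed walk of length $\ell$, which gives \textit{a}).

For \textit{c}), measure distances in $H$. By (T2), every vertex is at distance at most $r-1$ from $u$ or to $u$. Follow the cycle from $u$ to the first later vertex $u'$ with $\dist(u',u)\le r-1$. Its predecessor is at distance at most $r-1$ from $u$. Hence $u$ lies on a closed walk in $H$ of length $g<2k$. Let $j$ be the remainder of $t$ modulo $g$. If $|S_u|\ge2k$, then $j$ circuits and $k(t-j)/g$ copies of this walk form a proper closed walk of length $\ell$.
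\end{proof}

For $k=3$, the disjointness of $A_v$ and $B_v$ gives $W_v\le x(U_v)^2/4$. By part \textit{a}) and Observation~\ref{obs:tau}, $c(3,3t)=\tau(3,3t)=(t-1)/4$ for all $t\ge2$. This recovers the theorem of Li and Wang.

\section{The upper bound}\label{sec:upper}

Suppose that Theorem~\ref{thm:main} is false. By Theorem~\ref{thm:reduction}, inequality \eqref{eq:lower} and Observation~\ref{obs:tight}, there is a sequence of pairs $(k,\ell)$ with $k\ge4$ and $\ell\to\infty$, and for each of them a tight $\ell$-free template, such that
\begin{equation}\label{eq:counter}
W>\max\{\tau,\sigma\}\qquad\text{and}\qquad W\ge\mu_d(r)/8\ge d^{-r}/8.
\end{equation}
In this section, asymptotic notation refers to this sequence, along which $k$ may grow. We always assume that $\ell$ is large, and we pass to subsequences freely. We obtain a contradiction first when $H$ is acyclic, and then when it contains a cycle.

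\subsection{The acyclic case}\label{sec:acyclic}

Let $I$ be a linearly ordered set with positive weights, and let the weight of a subset be the product of the weights of its elements. For disjoint $A,B\subseteq I$, let $P(A,B)$ be the total weight of the $r$-subsets with minimum in $A$ and maximum in $B$.

\begin{obs}\label{obs:split}
The maximum of $P(A,B)$ is attained with $A$ an initial segment and $B=I\setminus A$.
\end{obs}

\begin{proof}
Choose a maximizer with $A\cup B=I$ and $|A|$ as large as possible. Moving $i$ from $B$ to $A$ changes $P$ by $x_i\Delta_i$, and the opposite move changes it by $-x_i\Delta_i$, where
\[
\Delta_i=\sum_{j\in B,\ j>i}x_je_{r-2}(\{h:i<h<j\})-\sum_{j\in A,\ j<i}x_je_{r-2}(\{h:j<h<i\}).
\]
Thus $A=\{i:\Delta_i\ge0\}$, and $\Delta_i$ is non-increasing in $i$.
\end{proof}

Assume that $H$ is acyclic, and let $V=[m]$ in a topological order. By (T2), any two vertices are joined by a path, so $1,2,\ldots,m$ is a path. For a hub $v$, let $I_v$ be the smallest interval containing $U_v$, and put $L_v=|I_v|+1$. Since $\min I_v\in A_v$ and $\max I_v\in B_v$, there is a cycle $Z_v$ of length $L_v$ through $v$ and all of $I_v$. By (T2), some hub $v_0$ has $I_{v_0}=V$.

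If $\sum_vL_v<\ell$, then Observation~\ref{obs:split}, applied to each $I_v$, gives $W\le\tau$. Hence
\begin{equation}\label{eq:long}
\sum_vL_v\ge\ell.
\end{equation}
By \eqref{eq:acyclic} and Lemma~\ref{lem:basic}, $W\le\sum_vx(U_v)^r/r!<t/r!$. Together with \eqref{eq:counter} this gives $(r/(ed))^r\le8\ell$, and so $k=\OO(\log\ell)$ by \eqref{eq:d}. Thus $t$ exceeds any fixed power of $k$. By (T1), $rW\le\sum_{v\in S_u}x(U_v)^{r-1}/(r-1)!$. Observation~\ref{obs:tau} now yields
\begin{equation}\label{eq:mass}
|S_u|\ge\sum_{v\in S_u}x(U_v)\ge r!\,W\ge\frac t{10k}\qquad\text{for all }u\in V.
\end{equation}

\begin{clm}
We have $m<16000k^5$.
\end{clm}

\begin{proof}
Suppose otherwise. Put $N=800k^4$ and consider the vertices $N,2N,\ldots,20kN$. Give each hub $v$ the mass $x(U_v)\le1$. The masses of the corresponding $20k$ sets $S_u$ sum to at least $2t$, while their union has mass less than $t$. So two of these vertices $u<u'$ satisfy $|S_u\cap S_{u'}|\ge t/(200k^2)$.

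For each $v\in S_u\cap S_{u'}$, follow a circuit from $v$ to $u$, then the path $u,u+1,\ldots,u'$, and then a circuit from $u'$ to $v$. The length of this closed walk lies between $u'-u+2$ and $u'-u+2r$. Hence at least $t/(400k^3)$ hubs give the same length $\lambda$, where $N\le\lambda\le21kN$. Write $t=i\lambda+j$ with $0\le j<\lambda$. Since $ik+j\le kt/N+21kN\le t/(400k^3)$, we can concatenate at $u$ a total of $ik$ walks of length $\lambda$ and $j$ circuits, all with distinct hubs. The result has length $\ell$, a contradiction.
\end{proof}

Call a hub $v$ \emph{flexible} if $H$ has an arc from the first vertex of $I_v$ to the third. In this case $Z_v$ can be shortened by one.

\begin{clm}\label{clm:flexible}
At most $m$ hubs are flexible.
\end{clm}

\begin{proof}
Otherwise, list the hubs starting with $v_0$ and $m$ other flexible hubs. By \eqref{eq:long}, there is a shortest initial segment of the list with $\sum L_v\ge\ell$. It contains the first $m+1$ hubs, since $(m+1)^2<\ell$, and its sum exceeds $\ell$ by at most $m$. Remove the excess by shortening cycles of flexible hubs other than $v_0$. Attaching all the cycles to $Z_{v_0}$, which contains $V$, gives a proper closed walk of length $\ell$.
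\end{proof}

\begin{clm}\label{clm:load}
We have $\sum_vL_vx(I_v)\le\ell+(m+k)(m+1)$.
\end{clm}

\begin{proof}
It suffices to prove this bound for $\sum_{v:\,u\in I_v}L_v$, for each $u\in V$. Using \eqref{eq:mass}, set aside $m$ hubs of $S_u$. Apart from fewer than $k$ exceptions, the other hubs with $u\in I_v$ can be split into groups of size at most $k$, each with $\sum L_v$ divisible by $k$. If the bound fails, the groups have total length more than $\ell$. Take groups one at a time, stopping just before their total length exceeds $\ell$. The missing length is a multiple of $k$ smaller than $k(m+1)$, and circuits through the hubs set aside supply it. All these cycles pass through $u$, so we obtain a proper closed walk of length $\ell$.
\end{proof}

\begin{clm}\label{clm:rigid}
If $v$ is not flexible, then $W_v\le(1-\varepsilon)\gamma L_vx(I_v)$, where $\varepsilon=k^{-52}$.
\end{clm}

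\begin{proof}
By homogeneity and relabeling, assume that $x(I_v)=1$ and $I_v=[j]$. Suppose that $W_v>(1-\varepsilon)\gamma(j+1)$. As $W_v\le1/r!$, we have $j+1\le9k^2\le k^4$. Since $r\ge3$, splitting $r+1$ vertices of equal weight into two parts of size at least two gives $f(r+1)\ge(r+1)^{1-r}$. Consequently
\[
\gamma(r+1)\ge\frac{(r+1)^{2-r}}{r+2}\ge\frac{16}{5e}\,r^{-r}.
\]
If $j=r$, then $W_v\le r^{-r}$, a contradiction. So $j>r$.

Let $P=P(A_v\cap I_v,B_v\cap I_v)$. By Observation~\ref{obs:split}, $W_v\le P\le f(j)\le\gamma(j+1)$. For the same reason, the sets counted by $P$ that avoid a given vertex $i$ have weight at most $\gamma j$. Those containing $i$ therefore have weight at least $\gamma/2$. They also have weight at most $x_i/(r-1)!$, so $x_i\ge1/(16k^3)\ge k^{-5}$ for every $i$.

Call an $r$-subset of $[j]$ \emph{missing} if it contains $1$, $3$ and $j$, but not $2$. Missing sets are counted by $P$, but not by $W_v$. Every $r$-subset can be turned into a missing one by exchanging at most four elements. This multiplies its weight by at least $k^{-20}$, and each missing set arises at most $(j+1)^8\le k^{32}$ times. Hence the missing sets have weight at least $\varepsilon P$, and $W_v\le(1-\varepsilon)\gamma(j+1)$, a contradiction.
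\end{proof}

Since $1/r!\le8k^2\gamma$, Claims~\ref{clm:flexible}--\ref{clm:rigid} give
\[
W\le\frac m{r!}+(1-\varepsilon)\gamma\bigl(\ell+(m+k)(m+1)\bigr)\le\gamma\bigl(\ell-k^{-52}\ell+k^{\OO(1)}\bigr)<\gamma(\ell-8k^2)\le\tau.
\]
This contradicts \eqref{eq:counter}.

\subsection{The cyclic case}

Assume now that some vertex $u^*$ lies on a cycle of $H$. By (T1) and Lemma~\ref{lem:basic},
\begin{equation}\label{eq:ustar}
rW=\partial_{u^*}W\le2k\,\partial_{u^*}w_r\le2kr.
\end{equation}
As $W>\tau\ge(t-1)r^{-r}$ and $\ell\to\infty$, it follows that $k\to\infty$. We will often use the bounds $r,t,e^d\le\ell^{\OO(1)}$.

We count walks with the generating function $\Gamma_U(z)=\sum_{j\ge0}w_j(U)z^j$, where $z>0$.

\begin{obs}\label{obs:small}
If $zx(U)\le d/10$, then $\Gamma_U(z)\le e^{3zx(U)}$. If $zx(U)=o(d)$, then $\Gamma_U(z)\le e^{(1+o(1))zx(U)}$.
\end{obs}

\begin{proof}
Put $\lambda=zx(U)$. Since $H$ has no cycle shorter than $d$, inequality \eqref{eq:acyclic} holds for $j\le d-1$. By submultiplicativity, $\Gamma_U(z)\le e^\lambda/(1-q)$, where $q=\lambda^{d-1}/(d-1)!\le(5\lambda/d)^2\le\frac14$. Thus $\Gamma_U(z)\le\exp(\lambda+50\lambda^2/d^2)$.
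\end{proof}

All distances below are measured in $H$. For $u_0\in V$ and an integer $R\le\ell^{1/3}$, put
\[
K(u_0,R)=\{u:\dist(u_0,u)\le R\text{ and }\dist(u,u_0)\le R\}.
\]
If this set has more than one vertex, its \emph{period} $p(u_0,R)$ is the greatest common divisor of the lengths of the closed walks in $H$ through $u_0$ of length at most $2R+1$.

\begin{obs}\label{obs:period}
Let $p=p(u_0,R)$. The map $\chi(u)=\dist(u_0,u)\bmod p$ grades $K(u_0,R)$, and $\dist(u,u_0)\equiv-\chi(u)$ on this set. Every multiple of $p$ that is at least $\ell/2$ is the length of a closed walk in $H$ through $u_0$. In particular, $p\ge d$.
\end{obs}

\begin{proof}
For $u$ in the set, $p$ divides $\dist(u_0,u)+\dist(u,u_0)$. For an arc $uu'$ in the set, $p$ divides $\dist(u_0,u)+1+\dist(u',u_0)$. This proves the first statement. The second follows from Brauer's bound, as $(2R+1)^2\le\ell/2$. By Lemma~\ref{lem:basic}, $p$ divides neither $\ell$ nor $\ell-k$.
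\end{proof}

Put $D=\lfloor\ell^{1/10}\rfloor$. The next two lemmas contradict \eqref{eq:counter}, and so complete the proof of Theorem~\ref{thm:main}. The first shows that almost all of $H$ is periodic. The second shows that the rest of $H$ does not help.

\begin{lemma}\label{lem:core}
Along a subsequence, there is a vertex $u_0$ with $x(K(u_0,D))=1-o(1)$, $p(u_0,D)\le0.33r$ and $p(u_0,D)=\OO(d)$.
\end{lemma}

\begin{lemma}\label{lem:tails}
If such a vertex $u_0$ exists, then $W\le\sigma$.
\end{lemma}

\subsubsection{Proof of Lemma~\ref{lem:core}}

Multiply all the weights by $1-1/r$ and add $1/r$ to the weight of $u^*$. It suffices to prove the lemma for this weighting, which we use throughout this proof. The new value of $w_r$ is at least $\frac1r(1-\frac1r)^{r-1}$ times the old value of $\partial_{u^*}w_r$. With $W$ still denoting the original value, \eqref{eq:ustar} gives
\begin{equation}\label{eq:wr}
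w_r\ge W/(2ek).
\end{equation}

Put $\varepsilon=D^{-1/2}$, and call a set $U$ \emph{thin} if $w_3(U)\le\varepsilon x(U)$. Given an ordered partition of $V$, an arc is \emph{backward} if it leads to an earlier part. We construct such a partition by cutting out balls of random radius, as in directed low-diameter decompositions \cite{BNW}; see also \cite{Seymour}.

\begin{clm}
There is an ordered partition $X_1,X_2,\ldots$ of $V$ such that each part is thin or lies in a set $K(u,D)$, and the $r$-vertex walks with at most $4\varepsilon r$ backward steps have weight at least $w_r/2$.
\end{clm}

\begin{proof}
Start with the single unfinished part $V$. If an unfinished part $X$ is not thin, it has a vertex $u$ whose in- and out-neighborhoods in $X$ both have weight more than $\varepsilon$. Choose $R,R'\in[D]$ uniformly at random, and put $O=\{u':\dist(u,u')\le R\}$ and $I=\{u':\dist(u',u)\le R'\}$. Replace $X$ by the three consecutive parts
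\[
X\setminus O,\qquad X\cap O\cap I,\qquad (X\cap O)\setminus I.
\]
Declare the middle one finished, and discard empty parts. Repeat until all unfinished parts are thin.

The first and third parts have weight less than $x(X)-\varepsilon$, so each arc lies inside at most $1/\varepsilon$ parts that get split. In one split it becomes backward only if it leaves $O$ or enters $I$, which has probability at most $2/D$. Thus each arc ends up backward with probability at most $2\varepsilon$. For some outcome, the weighted average number of backward steps in an $r$-vertex walk is at most $2\varepsilon r$. Markov's inequality finishes the proof.
\end{proof}

Each non-thin part $X_i$ is graded modulo the period $p_i\ge d$ of a set $K(u,D)$ containing it. We may assume that either $d=o(r)$, or $d\ge\delta r$ for a fixed $\delta>0$. Put $p^*=2d$ in the first case and $p^*=0.33r$ in the second. It suffices to show that, for every small fixed $\xi>0$ and all large $\ell$, some non-thin part has $x(X_i)>1-\xi$ and $p_i\le p^*$. Suppose that there is no such part. Implicit constants may now depend on $\xi$ and $\delta$.

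\paragraph{Case $d=o(r)$.}
Put $z=(1+\xi)d$. For a non-thin part, Observation~\ref{obs:graded} and \eqref{eq:mu} bound $w_j(X_i)$ either by $je^d((1-\xi)/d)^j$ or by $je^{2d}(2d)^{-j}$. For a thin part, $w_j(X_i)\le\varepsilon^{\lfloor j/3\rfloor}$, and $\varepsilon z^3=o(1)$. In each case $\Gamma_{X_i}(z)\le e^{\OO(d)}$. We use this bound for the at most $20$ parts of weight more than $1/20$, and Observation~\ref{obs:small} for the others. This gives $\Gamma:=\prod_i\Gamma_{X_i}(z)\le e^{\OO(d)}$.

A walk without backward steps is a concatenation of possibly empty walks in $X_1,X_2,\ldots$, in this order. Cutting walks at their backward steps, we get
\[
\tfrac12w_rz^r\le\Gamma^{4\varepsilon r+1}=e^{o(r)},
\]
since $\varepsilon d=o(1)$ and $d=o(r)$. But \eqref{eq:counter} and \eqref{eq:wr} give $w_rz^r\ge(1+\xi)^r/(16ek)$, a contradiction.

\paragraph{Case $d\ge\delta r$.}
We assume that $\xi<\min\{\delta,\frac12\}$. Define $g_p(j)=\max\{0,\ln(j^j\mu_p(j))-j\}$ and $g_p(0)=0$. This function is non-increasing in $p$, and it vanishes for $j\le p$. It is convex and non-decreasing in $j$, because $\ln(j^j\mu_p(j))=\sum_aj_a\ln j_a$ has non-decreasing increments. For $r/4\le p\le r/3$, the parts $j_a$ of $r$ are equal to $3$ or $4$, so
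\[
g_p(r)=4(r-3p)\ln4+3(4p-r)\ln3-r.
\]
In particular, $g_p(r)\ge0.127r$ for $p\le0.325r$, and $g_p(r)\le0.111r$ for $p\ge0.33r$.

Put $\Lambda=\ln(r!\,w_r)$. By \eqref{eq:wr}, Observation~\ref{obs:tau} and \eqref{eq:d}, the inequality $W>\tau$ gives $\Lambda\ge\frac{\ln2}2d-o(r)$. Combining this with $W\ge\mu_d(r)/8$ and $0.325\cdot\frac{\ln2}2>0.112$, we obtain
\begin{equation}\label{eq:Lambda}
\Lambda\ge g_d(r)-o(r)\qquad\text{and}\qquad\Lambda\ge0.112r.
\end{equation}

By \eqref{eq:d}, $\varepsilon\le e^{-\Omega(r)}$, so $4\varepsilon r<1$. The walks with $d$ consecutive vertices in one thin part have weight at most $r\varepsilon^{\lfloor d/3\rfloor}=e^{-\Omega(r^2)}=o(w_r)$. So at least a third of $w_r$ comes from walks that have no backward step and have fewer than $d$ vertices in each thin part. Among these, the walks with $J_i$ vertices in $X_i$ for every $i$ have weight at most $\prod_iw_{J_i}(X_i)$.

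If $J_i<d$, then $w_{J_i}(X_i)\le x(X_i)^{J_i}/J_i!$. At most $1/\delta$ indices have $J_i\ge d$. For them, Observation~\ref{obs:graded} and Stirling's formula give the same bound with an extra factor $r^{\OO(1)}\exp g_{p_i}(J_i)$. Therefore
\begin{equation}\label{eq:multinomial}
e^\Lambda\le e^{o(r)}\,\mathbb E\,e^{Y},\qquad Y=\sum_{X_i\text{ not thin}}g_{p_i}(J_i),
\end{equation}
where $(J_i)$ is multinomial with $r$ trials and probabilities $x(X_i)$. By convexity, $Y\le g_d(r)$.

Put $j_0=\lfloor(1-\xi/2)r\rfloor$, so that $r-j_0\le d$. The parts of weight at most $1-\xi$ can be merged into at most three groups of weight at most $1-\xi$. By Hoeffding's inequality, with probability $1-e^{-\Omega(r)}$ none of these parts has $J_i>j_0$. Consider such an outcome. If a non-thin part has $J_i>j_0$, then $p_i>0.33r$ and all other terms of $Y$ vanish, so $Y\le0.111r$. Otherwise, convexity gives
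$Y\le g_d(j_0)+g_d(r-j_0)\le(1-\xi/2)g_d(r)$.
Hence \eqref{eq:multinomial} implies
\[
\Lambda\le\max\{g_d(r)-\Omega(r),\ 0.111r,\ (1-\xi/2)g_d(r)\}+o(r).
\]
Each of the three possibilities contradicts \eqref{eq:Lambda}. \qed

\subsubsection{Proof of Lemma~\ref{lem:tails}}

We return to the original weights. Put $M=K(u_0,D)$ and $N=V\setminus M$. Then $x(N)=o(1)$, and Observation~\ref{obs:small} gives
\begin{equation}\label{eq:N}
\Gamma_N(2d)\le e^{o(d)}.
\end{equation}
Note also that $d\le p(u_0,D)<r$.

Let $F_R=\{u:\dist(u_0,u)>R\}$ and $E_R=\{u:\dist(u,u_0)>R\}$. By averaging, choose $R\in\{3D,5D,\ldots,(2D+1)D\}$ with
\begin{equation}\label{eq:window}
x(F_{R-2D}\setminus F_R)+x(E_{R-2D}\setminus E_R)\le2/D.
\end{equation}
Put $K=K(u_0,R)$, $p=p(u_0,R)$ and $\omega=x(V\setminus K)=o(1)$. As $p$ divides $p(u_0,D)$, we have $d\le p\le0.33r$ and $p=\OO(d)$. Let $\chi$ be the grading of $K$ from Observation~\ref{obs:period}, with classes $K_a$ of weights $y_a$.

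Call a walk \emph{good} if it lies in $K$, or if it meets $M$ and has no $2D$ consecutive vertices in $N$. In a walk of the second kind, every vertex from the first visit to $M$ onwards avoids $F_R$, and every vertex up to the last visit to $M$ avoids $E_R$. So a good walk splits into three consecutive pieces:
\begin{itemize}
\item a \emph{head}, ending at the last vertex in $F_R$; it lies in $F'=F_{R-2D}\setminus E_R$ and ends in $F=F_R\setminus E_R$;
\item a non-empty \emph{body}, lying in $K$;
\item a \emph{tail}, starting at the first vertex in $E_R$; it lies in $E'=E_{R-2D}\setminus F_R$ and starts in $E=E_R\setminus F_R$.
\end{itemize}
The head and the tail may be empty, and each has fewer than $2D$ vertices. We have $F',E'\subseteq N$ and $x(F)+x(E)\le\omega$. A circuit is \emph{good} if its walk in $H$ is good.

\begin{clm}\label{clm:bad}
The circuits that are not good have total weight at most $o(1)\cdot\omega W$.
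\end{clm}

\begin{proof}
We first show that $w_j\le\ell^{\OO(1)}d^{-j}$ for all $j\le r$. Cut out from a walk its maximal runs of at least $2D$ vertices in $N$. Each remaining piece is a concatenation of possibly empty walks in $N$, $K$ and $N$. By Observation~\ref{obs:graded}, \eqref{eq:mu} and \eqref{eq:N},
\[
Q:=\Gamma_N(d)^2\sum_{j\le r}w_j(K)d^j\le\ell^{\OO(1)},\qquad Q':=\sum_{j\ge2D}w_j(N)d^j\le4^{-D}\ell^{\OO(1)}.
\]
Hence $\sum_{j\le r}w_jd^j\le\sum_{i\ge0}Q(QQ')^i\le\ell^{\OO(1)}$, as required.

A walk that is not good has a vertex outside $K$; mark one such position. Suppose first that $r\ge2D$. Then the walk has $2D$ consecutive vertices in $N$, and so a run of $D$ vertices in $N$ avoiding the marked position. Deleting this run and the marked vertex leaves at most three walks. Each walk in $H$ belongs to fewer than $t$ circuits, so the weight in question is at most
\[
t\,r^2\omega\,w_D(N)\,\ell^{\OO(1)}d^{-(r-D-1)}\le\omega\,\ell^{\OO(1)}2^{-D}d^{-r}=o(1)\cdot\omega W.
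\]

If $r<2D$, then a walk that is not good lies in $N$. Also $\ell\ge16k^2$, so $W>\tau\ge t/(16k\,r!)$. A walk containing no vertex of a cycle of $H$ is a path determined by its vertex set. The corresponding circuits have weight at most
\[
t\,\omega\,\frac{x(N)^{r-1}}{(r-1)!}\le16k^2x(N)^{r-1}\omega W=o(1)\cdot\omega W.
\]
Every other walk belongs to fewer than $2k$ circuits, by Lemma~\ref{lem:basic}. These circuits have weight at most $2kr\omega\,\Gamma_N(2d)^2(2d)^{-(r-1)}\le\omega e^{o(r)}2^{-r}d^{-r}=o(1)\cdot\omega W$.
\end{proof}

\begin{clm}\label{clm:z}
The number $z=1/\min_ay_a$ satisfies $z\le r/2.02$ and $z\le2p$.
\end{clm}

\begin{proof}
Choose a circuit at random, with probability proportional to its weight. By (T1), its expected number of visits to a set $U\subseteq V$ is $\sum_{u\in U}x_u\partial_uW/W=rx(U)$. The circuit is good with probability $1-o(1)$. A good circuit with $J$ visits to $N$ has a body of at least $r-J$ vertices, so it visits $K_a$ at least $(r-J)/p-1$ times. As $\mathbb EJ=o(r)$, we get $ry_a\ge(1-o(1))r/p-1$. Both bounds follow from $p\le0.33r$.
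\end{proof}

Consider all non-empty walks in $F'$ that end in $F$. Let $s_F$ be the sum of their weights, where the weight of a walk with $j$ vertices is multiplied by $z^j$. Define $s_E$ in the same way for the walks in $E'$ that start in $E$. Put $\kappa=1+s_F+s_E$.

\begin{clm}\label{clm:kappa}
We have $\kappa\le\exp(1.001z\omega)$.
\end{clm}

\begin{proof}
By symmetry, it suffices to prove that $1+s_F\le\exp(1.001zx(F))$. Since $z=\OO(d)=\OO(\log\ell)$, we have $zx(F')=o(d)$, and \eqref{eq:window} gives $zx(F')\le zx(F)+o(1)$. We apply Observation~\ref{obs:small}. If $zx(F)\le10^{-4}$, then $s_F\le zx(F)\Gamma_{F'}(z)\le1.001zx(F)$. Otherwise, $1+s_F\le\Gamma_{F'}(z)\le\exp((1+o(1))zx(F))$.
\end{proof}

We now replace heads and tails by arcs at the hubs. A good circuit $vu_1\ldots u_rv$ has \emph{phase} $a\in\Z_p$ if $\chi(u_i)=a+i-1$ for all $u_i$ in its body. Let $\Phi_v$ be the set of phases of the good circuits through $v$. For $a\in\Phi_v$ and $b=a+r-1$, put
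\[
\alpha_{v,a}=\frac1\kappa\Bigl(\frac{x(A_v\cap K_a)}{y_a}+s_F\Bigr),\qquad
\beta_{v,b}=\frac1\kappa\Bigl(\frac{x(B_v\cap K_b)}{y_b}+s_E\Bigr).
\]
Let all other fractions be zero. Since $A_v$ and $B_v$ are disjoint, $\alpha_{v,a}+\beta_{v,a}\le1$ for every $a$.

\begin{clm}\label{clm:admissible}
These fractions satisfy \eqref{eq:residue}.
\end{clm}

\begin{proof}
Suppose that $S'$, $(a_v)$ and $(b_v)$ violate \eqref{eq:residue}, with $S'$ minimal. Then $|S'|<p$, since a non-empty subset with sum divisible by $p$ could be removed.

For $v\in S'$, follow a good circuit of phase $a_v$ from $v$ to the first vertex $u_i$ of its body, and then take a shortest path to $u_0$. By Observation~\ref{obs:period}, this walk has length congruent to $i-(a_v+i-1)=1-a_v$. Next, take a shortest path from $u_0$ to the last body vertex $u'_j$ of a good circuit through $v$ of phase $b_v-r+1$, and follow that circuit to $v$. This walk has length congruent to $(b_v-r+j)+(r-j+1)=b_v+1$.

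Together they form a closed walk through $u_0$ whose only hub is $v$. Its length is at most $2R+4D$ and is congruent to $b_v-a_v+2$. The total length of these walks over $v\in S'$ is $o(\ell)$ and is congruent to $\ell$ modulo $p$. By Observation~\ref{obs:period}, a closed walk in $H$ through $u_0$ completes them to a proper closed walk of length $\ell$, a contradiction.
\end{proof}

Consider the good circuits through $v$ of phase $a$ whose head has $i$ vertices and whose tail has $j$ vertices. The possible bodies have total weight at most $z^{i+j}y_a\cdots y_{a+r-1}$. If $i=0$, we gain a further factor $x(A_v\cap K_a)/y_a$. If $j=0$, we gain a further factor $x(B_v\cap K_{a+r-1})/y_{a+r-1}$. Summing over all heads and tails, the good circuits through $v$ of phase $a$ have weight at most
\[
\kappa^2\,\alpha_{v,a}\,\beta_{v,a+r-1}\,y_a\cdots y_{a+r-1}.
\]
By Claim~\ref{clm:admissible}, the fractions and the blob weights $y_a/(1-\omega)$ define a cyclic template. So all good circuits together have weight at most $\kappa^2(1-\omega)^r\sigma$. By Claim~\ref{clm:bad}, they have weight at least $e^{-\omega}W$. Claims~\ref{clm:z} and~\ref{clm:kappa} now give
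\[
e^{-\omega}W\le\kappa^2(1-\omega)^r\sigma\le e^{(2.002z-r)\omega}\sigma\le e^{-0.008r\omega}\sigma\le e^{-\omega}\sigma.
\]
Thus $W\le\sigma$. \qed

\section{Explicit values}\label{sec:values}

In this section we compare the two constructions and evaluate the constant in some ranges of the parameters.

\begin{theorem}\label{thm:ranges}
The following hold whenever $\ell$ exceeds an absolute constant and $k\ge3$ is a proper divisor of $\ell$.
\begin{enumerate}[label=\alph*\textnormal{)}]
\item If $\ell\ge k!$, then $c(k,\ell)=\tau(k,\ell)$, and so $\gamma_k(\ell-8k^2)\le c(k,\ell)\le\gamma_k(\ell-1)$.
\item If $\ell\le k!\,\mu_d(k-1)/4$, then $c(k,\ell)=\sigma(k,\ell)>\tau(k,\ell)$.
\item Let $\ell\le k!/3^{k+1}$ and $\ell/k\equiv2\pmod3$. Then $c(k,\ell)=3^{1-k}$ if $k\equiv1\pmod3$, and $c(k,\ell)=\mu_3(k-1)/4$ if $k\equiv2\pmod3$.
\end{enumerate}
\end{theorem}

\begin{proof}
In \textit{a}) we have $\ell\ge16k^2$, so $\tau\ge\ell/(16k\cdot k!)$. By \eqref{eq:mu} and \eqref{eq:sigma}, $\sigma\le k^2e^33^{-r}$. Thus $\tau>\sigma$ for large $k$, and also for bounded $k$ and large $\ell$.

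For \textit{b}), a transitive template has fewer than $t$ hubs with $W_v>0$. Hence $\tau<t/r!=\ell/k!\le c(k,\ell)$ by \eqref{eq:lower}.

In \textit{c}), $d=3$, part \textit{b}) applies, and $k$ is large. A cyclic template with $p\ge4$ has value at most $k^2e^44^{-r}<3^{-r}/4$, so an optimal one has $p=3$. As $t\equiv2\pmod3$, only one hub has $W_v>0$. If its circuits of positive weight started in two different blobs, it could contribute each of $k-1$, $k$ and $k+1$ to \eqref{eq:residue}, which is impossible. So the value is a single term $\alpha_{v,a}\beta_{v,a+r-1}y_a\cdots y_{a+r-1}$. Its maximum is $\mu_3(r)/4$ if $3\mid r-1$, and $\mu_3(r)=3^{-r}$ if $3\mid r$.
\end{proof}

To estimate $\gamma_k$, note that $r!f(m)\le\prod_{i<r}(1-i/m)\le\exp(-\binom r2/m)$ for $m\ge r$. For even $m\sim r^2/2$, equal weights and equal parts give $r!f(m)\ge1/e-o(1)$. Therefore $\gamma_k\sim\frac2{ek\cdot k!}$ as $k\to\infty$.

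\begin{theorem}
Let $\ell$ be a sufficiently large multiple of $4$, and put $q=\lfloor(\ell-1)/5\rfloor$. Then
\[
\ex(n,\CC4,\CC{\ell})=
\begin{cases}
\dfrac q{16}\,n^3+o(n^3)&\text{if }5\nmid\ell,\\[2mm]
\dfrac{4q^3}{(8q-1)^2}\,n^3+o(n^3)&\text{if }5\mid\ell.
\end{cases}
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:ranges}, we have to compute $\tau(4,\ell)$. Let $r=3$ and $m\ge3$, and put $s=\sqrt{y(1-y)}\le\frac12$. By the Cauchy--Schwarz inequality, the sum defining $f(m)$ equals
\[
\frac{s^2}2\Bigl(1-\frac ya-\frac{1-y}b\Bigr)\le\frac{s^2}2\Bigl(1-\frac{1+2s}m\Bigr)\le\frac{m-2}{8m},
\]
with equality throughout only if $y=\frac12$ and $a=b$. Since $\frac{m-2}{8m(m+1)}\le\frac1{80}$ is equivalent to $(m-4)(m-5)\ge0$, we get $\gamma_4=\frac1{80}$, attained only at $m=4$.

Take an optimal transitive template with all weights and all $W_v$ positive, and let $\ell\to\infty$. The \emph{slack} $(|I_v|+1)/80-W_v$ of each hub is non-negative. As $\tau\ge q/16$, the slacks sum to at most $1/20$. The number of hubs tends to infinity, so some hub has slack $o(1)$. Its interval $I$ must consist of four vertices of weight $\frac14+o(1)$. A hub with any other interval has slack bounded away from zero, so there are $\OO(1)$ such hubs. A vertex $u\notin I$ would then have $\partial_uW=\OO(1)<3W$, contrary to the optimality of the weights. Hence $V=I$.

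A hub with $|I_v|=3$ has slack $\frac1{20}-\frac1{64}+o(1)>\frac1{40}$, so there is at most one. If there is none, the optimum is $q/16$. If there is one and $5\nmid\ell$, then \eqref{eq:budget} leaves room for only $q-1$ other hubs, which is worse. If $5\mid\ell$, there is room for $q$ other hubs, and we maximize $q\,e_3(V)+x_1x_2x_3$. By Maclaurin's inequality we may take $x_1=x_2=x_3=y$. This gives $3qy^2-(8q-1)y^3$, whose maximum is $4q^3/(8q-1)^2$.
\end{proof}

\section{Directed graphs}\label{sec:directed}

When digons are allowed, the sets $A_v$ and $B_v$ may overlap. Define $\tau^*(k,\ell)$ as $\tau(k,\ell)$, but with $A_v=B_v=I_v$, so that $W_v=e_r(I_v)$. Define $\sigma^*(k,\ell)$ as $\sigma(k,\ell)$, but with $\alpha_{v,a}+\beta_{v,a}\le1$ replaced by $\alpha_{v,a},\beta_{v,a}\le1$.

\begin{theorem}
If $\ell$ exceeds an absolute constant and $k\ge4$ is a proper divisor of $\ell$, then the largest number of copies of $\CC{k}$ in an $n$-vertex digraph without $\CC{\ell}$ is $\max\{\tau^*(k,\ell),\sigma^*(k,\ell)\}\,n^{k-1}+o(n^{k-1})$.
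\end{theorem}

\begin{proof}
Drop the disjointness of $A_v$ and $B_v$ from the definition of a template. The proofs of Theorem~\ref{thm:reduction}, Observation~\ref{obs:tight} and Lemma~\ref{lem:basic} apply to digraphs unchanged. Observation~\ref{obs:tau} holds with $f(m)=\binom mr/m^r$. In Section~\ref{sec:upper}, disjointness enters in two places. Observation~\ref{obs:split} is replaced by the trivial bound $P(A,B)\le e_r(I)$. In the proof of Lemma~\ref{lem:tails} we now only need $\alpha_{v,a},\beta_{v,a}\le1$, which follows from the definition of $\kappa$.
\end{proof}

\section{Concluding remarks}

\paragraph{Forbidding all long cycles.}
The definition of $\tau(k,\ell)$ does not need divisibility. For all $\ell>k\ge3$, the largest number of copies of $\CC{k}$ in an $n$-vertex oriented graph with no cycle of length at least $\ell$ is $\tau(k,\ell)n^{k-1}+o(n^{k-1})$. The transitive construction gives the lower bound. For the upper bound, such a graph contains no $\CC{k\ell}$, so the proof of Theorem~\ref{thm:reduction} gives a template with no proper closed walk of length at least $\ell$. We may make it tight, and its digraph $H$ is acyclic. The cycles $Z_v$ of Section~\ref{sec:acyclic} can all be attached to $Z_{v_0}$, so $\sum_vL_v<\ell$, and Observation~\ref{obs:split} gives $W\le\tau$. For the undirected version of this problem, see \cite{ZhaoWang}.

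\paragraph{The remaining pairs.}
We have not computed $\ell_0$, and the value obtainable from our proof is very large. For the finitely many pairs with $k\ge4$ and $\ell<\ell_0$, Theorem~\ref{thm:reduction} shows that the leading constant exists, but we have not determined it.

\begin{question}
Does the formula in Theorem~\ref{thm:main} hold for every $k\ge3$ and every proper multiple $\ell$ of $k$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AlonShapira} N. Alon and A. Shapira. Testing subgraphs in directed graphs. \emph{J. Comput. System Sci.}, 69:354--382, 2004.

\bibitem{AlonShikhelman} N. Alon and C. Shikhelman. Many $T$ copies in $H$-free graphs. \emph{J. Combin. Theory Ser. B}, 121:146--172, 2016.

\bibitem{BNW} A. Bernstein, D. Nanongkai, and C. Wulff-Nilsen. Negative-weight single-source shortest paths in near-linear time. In \emph{Proc. 63rd FOCS}, 2022.

\bibitem{Brauer} A. Brauer. On a problem of partitions. \emph{Amer. J. Math.}, 64:299--312, 1942.

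\bibitem{Farhi} B. Farhi. An identity involving the least common multiple of binomial coefficients and its application. \emph{Amer. Math. Monthly}, 116:836--839, 2009.

\bibitem{FR} P. Frankl and V. R\"odl. Hypergraphs do not jump. \emph{Combinatorica}, 4:149--159, 1984.

\bibitem{GGMV} D. Gerbner, E. Gy\H ori, A. Methuku, and M. Vizer. Generalized Tur\'an problems for even cycles. \emph{J. Combin. Theory Ser. B}, 145:169--213, 2020.

\bibitem{GS} L. Gishboliner and A. Shapira. A generalized Tur\'an problem and its applications. \emph{Int. Math. Res. Not.}, 2020(11):3417--3452, 2020.

\bibitem{Grzesik} A. Grzesik. On the maximum number of five-cycles in a triangle-free graph. \emph{J. Combin. Theory Ser. B}, 102:1061--1066, 2012.

\bibitem{GJKKS} A. Grzesik, J. Jaworska, B. Kielak, P. Kuc, and T. \'Slusarczyk. Generalized Tur\'an problem for directed cycles. arXiv:2505.22189, 2025.

\bibitem{HanChen} Z. Han and Y. Chen. Counting shorter even cycles in graphs forbidding an even cycle. arXiv:2611.24238, 2026.

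\bibitem{HHKNR} H. Hatami, J. Hladk\'y, D. Kr\'al', S. Norine, and A. Razborov. On the number of pentagons in triangle-free graphs. \emph{J. Combin. Theory Ser. A}, 120:722--732, 2013.

\bibitem{LiWang} S. Li and M. Wang. Directed triangles in oriented graphs without a directed cycle of length $3t$. arXiv:2611.22104, 2026.

\bibitem{LiuWu} Z. Liu and C. Wu. Generalized Tur\'an problems for shorter even cycles. arXiv:2609.37376, 2026.

\bibitem{MS} T. S. Motzkin and E. G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canad. J. Math.}, 17:533--540, 1965.

\bibitem{Seymour} P. D. Seymour. Packing directed circuits fractionally. \emph{Combinatorica}, 15:281--288, 1995.

\bibitem{ZhaoWang} X. Zhao and Y. Wang. Counting cycles in graphs with bounded circumference. arXiv:2607.10779, 2026.

\end{thebibliography}

\end{document}
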